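# Analytic Fronts and Generic Regularity for the Supercritical Parabolic Obstacle Problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the obstacle problem for $\partial_t+(-\Delta)^s$ with $0<s<\frac12$, whose free boundary is known to be of class $C^{1,\alpha}$. We show that the free boundary is smooth in space near every regular point, and smooth in space and time at every time without singular points. It is analytic in both situations if the obstacle is. The singular times have Hausdorff dimension at most $(n-1)/(4-2s)$, so they form a null set for $n\le4$. For a generic obstacle they are discrete in every dimension. The free boundary is frozen by a change of variables measured in the Lipschitz norm, and the estimates are closed by pointwise bounds for the heat kernel.

**Contents.** 1. The Supercritical Obstacle Problem. 2. The Perturbation Equation. 3. Linear Estimates. 4. Non-Linear Estimates. 5. Singular Points.

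## 1. The Supercritical Obstacle Problem

### 1.1. Background

Let $0<s<\frac12$ and
$$Lu(x)=(-\Delta)^su(x)=\int_{\mathbb R^n}\big(u(x)-u(z)\big)K(x-z)\,dz,\qquad K(x)=c_{n,s}|x|^{-n-2s}.$$
Given an obstacle $\varphi\in C_c^\infty(\mathbb R^n)$ with $\varphi\ge0$ and $\varphi\not\equiv0$, we consider the solution of
$$\min\{u_t+Lu,\ u-\varphi\}=0\ \text{ in }\mathbb R^n\times(0,\infty),\qquad u(\cdot,0)=\varphi .$$
This is an optimal stopping problem for a stable process, and it arises in the pricing of American options. The range $s<\frac12$ is called supercritical because $\partial_t$ is of higher order than $L$.

For the stationary problem, the regular part of the free boundary is smooth [JN17, KRS19, AR20], and it is analytic for analytic obstacles [KRS19]. Less is known in the parabolic case, where the regularity theory began with [CF13]. Near regular points the free boundary is $C^{1,\alpha}$ by [BFR18] for $s>\frac12$ and by [FRS23] for $s=\frac12$. For $s>\frac12$, Kukuljan [Ku22] improved this to $C^{2,\alpha}$ and stated $C^\infty$ regularity as an open problem.

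The supercritical case was treated by Ros-Oton and Torres-Latorre. We use the following results from [RT24, Theorems 1.1, 1.2, 2.1, Lemma 2.3, Proposition 3.2].

- **(R1)** $u\in C^{1,1}(\mathbb R^n\times[t_1,t_2])$, with finite norm, whenever $0<t_1<t_2<\infty$.
- **(R2)** $u_t=(-Lu)_+$, and $u_t>0$ in $\{u>\varphi\}$.
- **(R3)** $\{u>\varphi\}=\{t>\tau(x)\}$ for a continuous function $\tau:\mathbb R^n\to[0,\infty]$ that is locally $C^{1,\alpha}$ in $\{0<\tau<\infty\}$.
- **(R4)** The comparison principle holds. In particular $\|u-u'\|_\infty\le\|\varphi-\varphi'\|_\infty$ for two obstacles and their solutions.

The free boundary at time $t>0$ is $\Gamma_t=\{\tau=t\}$. As in [RT24], a point of $\Gamma_t$ is *regular* if $\nabla\tau\neq0$ there, and *singular* otherwise. We call $t$ a *singular time* if $\Gamma_t$ contains a singular point. This happens, for instance, whenever a component of the contact set disappears. It is shown in [RT24] that the singular part of $\Gamma_t$ is $\mathcal H^{n-1}$-null for almost every $t$.

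Two questions remain. Is the free boundary better than $C^{1,\alpha}$? Is it free of singular points at most times? For local operators, questions of the second kind were answered in [FRS20] for the obstacle problem in dimensions up to four, and in [FRS24] for the Stefan problem in dimension three.

### 1.2. Main Results

**1.1 Theorem.** *Let $x_0\in\Gamma_{t_0}$ be a regular point.*

*(a) After a rotation in space, the free boundary near $(x_0,t_0)$ is a graph $x_n=g(x',t)$, and $x'\mapsto g(x',\cdot)$ is a $C^\infty$ map into the $C^1$ functions of $t$. This map is real analytic if $\varphi$ is analytic near $x_0$.*

*(b) If $t_0$ is not a singular time, then $\tau$ is $C^\infty$ near $\Gamma_{t_0}$. It is real analytic there if $\varphi$ is analytic near $\Gamma_{t_0}$.*

For a bounded open set $O\ne\emptyset$, let $\mathcal P(O)$ be the set of smooth obstacles with $\{\varphi>0\}=O$, equipped with the $C^\infty$ topology. It is a $G_\delta$ subset of a Fréchet space, and hence a Baire space.

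**1.2 Theorem.** *(a) For every obstacle, the singular times form a relatively closed subset of $(0,\infty)$ of Hausdorff dimension at most*
$$\frac{n-1}{4-2s}.$$

*(b) For a residual set of $\varphi\in\mathcal P(O)$, each compact time interval in $(0,\infty)$ carries only finitely many singular points. At each of them $\tau$ has a non-degenerate Hessian.*

The two theorems combine as follows.

**1.3 Corollary.** *If $n\le4$, then for every obstacle the free boundary is a $C^\infty$ hypersurface in space and time outside a closed null set of times. It is analytic there if $\varphi$ is analytic in $\{\varphi>0\}$. In every dimension, the free boundary of a generic obstacle is $C^\infty$ outside a discrete set of times.*

We do not claim smoothness in time at a regular point that belongs to a singular time. The equation (2.2) below couples each free boundary point to all the others at the same time, and so the hypothesis in Theorem 1.1(b) is global.

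The proof of Theorem 1.1 takes its strategy from Kienzler's work on the porous medium equation [Ki16]. There, level sets serve as coordinates, the change of variables is controlled in the homogeneous Lipschitz norm, and kernel bounds close the estimates. Analyticity then comes from analytic dependence on translation parameters, a device that goes back to Angenent [An90] and Koch and Lamm [KL12]. We localise the translations as in [EPS03].

In our problem the level sets to be preserved are those of $\tau$. The resulting change of the spatial variables does not depend on time, so it creates no transport term. Since $2s<1$, a thin layer around the front contributes little to $L$, and this replaces the flatness assumption of [Ki16].

Theorem 1.1 is reduced to Theorem 2.1, which is proved in Sections 3 and 4. Theorem 1.2 is proved in Section 5.

## 2. The Perturbation Equation

### 2.1. The Equation of the Front

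Set
$$v=u-\varphi,\qquad W=v_t,\qquad f=-L\varphi,\qquad O=\{\varphi>0\}.$$
Since $u\ge e^{-tL}\varphi>0$, the function $\tau$ vanishes outside $O$. Thus $\{\tau\ge a\}$ is a compact subset of $O$ for every $a>0$. In particular, the singular times are relatively closed in $(0,\infty)$. Define
$$B(x,t)=\int W(z,t)K(x-z)\,dz\ \text{ for }t\le\tau(x),\qquad B(x,t)=0\ \text{ for }t>\tau(x).$$

Fix $0<a\le b$. By (R3), the truncation $\tau_*=\min\{\max\{\tau,a/4\},4b\}$ is Lipschitz on $\mathbb R^n$. For $t\in[a/2,2b]$, (R1) and (R2) give
$$0\le W(z,t)\lesssim(t-\tau_*(z))_+,\qquad 0\le v(z,t)\lesssim(t-\tau_*(z))_+^2,\qquad B(x,t)\eqsim1\ \text{ if }t\le\tau(x).\tag{2.1}$$
Here we used that $(t-\tau_*(z))_+\lesssim\min\{1,|x-z|\}$ if $t\le\tau(x)$. The lower bound for $B$ holds because $W>0$ outside $O$.

The function $p=-Lu=f-Lv$ is continuous. On the contact set we have $p=f+\int v(z,t)K(x-z)\,dz$ and $p_t=B$. By (R2), $p$ vanishes on the free boundary. Hence, for $0<\tau(x)<\infty$,
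$$f(x)+\int v(z,\tau(x))K(x-z)\,dz=0.\tag{2.2}$$
Differentiation gives
$$\nabla f(x)+A(x)+B(x,\tau(x))\nabla\tau(x)=0,\qquad A(x):=\int v(z,\tau(x))\nabla K(x-z)\,dz.\tag{2.3}$$
To justify this, truncate $K$ smoothly near the origin. By (2.1) and $2s<1$, the differentiated integrals converge locally uniformly as the truncation is removed.

Finally, $W=p$ in $\{t>\tau\}$ and $W=0$ elsewhere. The bounded Lipschitz function $W$ therefore satisfies
$$W_t+LW=-B\quad\text{almost everywhere.}\tag{2.4}$$

### 2.2. The Perturbational Setting

Fix a regular point $x_0\in\Gamma_{t_0}$, take $a=b=t_0$, and let $I=[t_1,t_2]=[t_0-\delta,t_0+\delta]$ with $\delta>0$ small. In Sections 2 to 4, implicit constants do not depend on $\delta$. We treat the two parts of Theorem 1.1 together.

- **Case (a).** $U$ is a ball about $x_0$ of radius $c\delta$ on which $|\tau-t_0|<\delta$, and $\chi_0=0$.
- **Case (b).** $U=\{|\tau-t_0|<\delta\}$, and $\chi_0\in C_c^\infty((t_1,t_2))$ satisfies $\chi_0(t_0)=1$.

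In both cases $\nabla\tau\ne0$ on $\overline U$. Choose a vector field $N\in C_c^\infty(\mathbb R^n;\mathbb R^n)$, independent of $\delta$, with $N\cdot\nabla\tau\ge1$ on $\overline U$. Moving in the direction $N$ shows that every point of $U$ is within distance $C\delta$ of its complement. Choose also $\chi\in C_c^\infty(U)$ with $\chi=1$ near $x_0$.

For $\mu=(\mu',\mu_0)\in\mathbb R^n\times\mathbb R$ and a function $\eta$ vanishing outside $U$, put
$$X(y)=y+\chi(y)\mu'+\eta(y)N(y),\qquad\theta(t)=t+\mu_0\chi_0(t),\qquad J=\det DX.$$
For small $\mu$, the $C^1$ implicit function theorem gives a unique small $\eta=\eta_\mu$ on $\overline U$ with
$$\tau\circ X=\theta\circ\tau.\tag{2.5}$$
It vanishes near $\partial U$, and we extend it by zero. Then (2.5) holds on all of $\mathbb R^n$, and $\eta_\mu\to0$ in $C^1$ as $\mu\to0$. So $X$ is a $C^1$ diffeomorphism that equals the identity outside $U$, and $(X,\theta)$ maps the contact set onto itself.

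**2.1 Theorem.** *If $\delta$ is small, then $\mu\mapsto\eta_\mu\in C^1(\mathbb R^n)$ is smooth near $\mu=0$. It is analytic if $\varphi$ is analytic near $\overline U$.*

Theorem 1.1 is a direct consequence. In case (a), rotate so that $\nabla\tau(x_0)$ points along $e_n$, and take $N=ce_n$ near $x_0$. For $\mu'\in\mathbb R^{n-1}$, (2.5) gives
$$g(x_0'+\mu',t)=g(x_0',t)+c\,\eta_\mu\big(x_0',g(x_0',t)\big).$$
In case (b), the free boundary near $(x_0,t_0)$ is the graph
$$(\mu',\mu_0)\mapsto\big(x_0+\mu'+\eta_\mu(x_0)N(x_0),\ t_0+\mu_0\big),\qquad\mu'\perp N(x_0).$$
It is therefore a smooth, or analytic, hypersurface. As it is also the graph of the $C^1$ function $\tau$, this function has the same regularity.

### 2.3. Function Spaces

Set
$$\beta=\tfrac12+s,\qquad\gamma=\tfrac12-s,\qquad\text{so that}\qquad\beta-2s=1-\beta=\gamma>0.$$
Let $\tau_1$ be the truncation of $\tau$ to $I$, and let $d(y,t)=(t-\tau_1(y))_+$.

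The space $\mathcal Y$ consists of the pairs $(\omega,Z)$, with $\omega$ a vector field on $U$ and $Z$ a function on $\mathbb R^n\times I$ vanishing where $d=0$, for which
$$\|(\omega,Z)\|=\sup|\omega|+\sup d^{-\beta}|Z|<\infty.$$
The space $\mathcal X$ consists of the pairs $w=(\eta,Z)$ such that $\eta\in C^1(\mathbb R^n)$ vanishes outside $U$, $Z$ is continuous, and $\Lambda w:=(\nabla\eta,Z)\in\mathcal Y$. We set $\|w\|=\|\Lambda w\|$. Both are Banach spaces, and
$$\sup|\eta|\lesssim\delta\|w\|.\tag{2.6}$$

The perturbation of interest is $w_\mu=(\eta_\mu,Z_\mu)$, where
$$Z_\mu(y,t)=W(X(y),\theta(t))-W(y,t).$$
By (2.5), $Z_\mu=0$ where $d=0$. Since $W$ is Lipschitz, $|Z_\mu|\le C_\delta\min\{|\mu|,d\}$. Hence $w_\mu\to0$ in $\mathcal X$ as $\mu\to0$.

We now write (2.3) and (2.4) in the new variables. For arbitrary small $(\mu,w)$ define
$$\begin{aligned}
\tilde B(y,t)&=\mathbf 1_{\{t\le\tau(y)\}}\int(W+Z)(z,t)\,K(X(y)-X(z))J(z)\,dz,\\
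\tilde v(z,t)&=v(z,t_1)+\int_{t_1}^t(W+Z)(z,\sigma)\theta'(\sigma)\,d\sigma,\\
\tilde A(y)&=\int\tilde v(z,\tau(y))\,\nabla K(X(y)-X(z))J(z)\,dz,\\
q(y)&=-\frac{\nabla f(X(y))+\tilde A(y)}{\tilde B(y,\tau(y))},
\end{aligned}$$
the last two for $y\in U$. With $E$ the kernel of $e^{-tL}$, let $S=S_0-S_1[\tilde B]$, where
$$\begin{aligned}
S_0(y,t)&=W(y,t_1)+\int\big(W(z,t_1)-W(y,t_1)\big)E\big(X(y)-z,\theta(t)-t_1\big)\,dz,\\
S_1[G](y,t)&=\int_{t_1}^t\!\!\int E\big(X(y)-X(z),\theta(t)-\theta(\sigma)\big)G(z,\sigma)J(z)\theta'(\sigma)\,dz\,d\sigma.
\end{aligned}$$
Finally, define $T=(T_1,T_2)$ by
$$\begin{aligned}
T_1(\mu,w)&=\frac{\theta'(\tau)\nabla\tau-q-(\mu'\cdot q)\nabla\chi-\eta\,DN^{\mathsf T}q}{N\cdot q}\quad\text{on }U,\\
T_2(\mu,w)(y,t)&=\mathbf 1_{\{t>\tau_1(y)\}}\big[(S-W)(y,t)-(S-W)(y,\tau_1(y))\big].
\end{aligned}$$

**2.2 Lemma.** *For small real $\mu$, the perturbation equation $\Lambda w_\mu=T(\mu,w_\mu)$ holds.*

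**Proof.** Both $v(\cdot,t_1)$ and $W(\cdot,t_1)$ vanish on $U$, so they are unchanged by composition with $X$. By (2.5) and the substitution $z\mapsto X(z)$,
$$\tilde v=v\circ(X,\theta),\qquad\tilde B=B\circ(X,\theta),\qquad\tilde A=A\circ X.$$
Thus $q=(\nabla\tau)\circ X$ by (2.3). Differentiating (2.5) gives $DX^{\mathsf T}q=\theta'(\tau)\nabla\tau$, which is the equation $\nabla\eta_\mu=T_1$.

Duhamel's formula for (2.4), with the same substitution and $\sigma\mapsto\theta(\sigma)$, gives $S=W\circ(X,\theta)$. Hence $S-W=Z_\mu$. Since $Z_\mu$ vanishes for $t\le\tau_1(y)$, we obtain $Z_\mu=T_2$. ∎

## 3. Linear Estimates

### 3.1. Kernel Bounds

**3.1 Lemma.** *There is $\varepsilon_1>0$ such that $K$ and $E$ extend holomorphically to*
$$x\in\mathcal C=\{x\in\mathbb C^n:|\operatorname{Im}x|<\varepsilon_1|\operatorname{Re}x|\},\qquad|\arg t|<\varepsilon_1,$$
*with $|D^kK(x)|\lesssim_k|x|^{-n-2s-k}$ and*
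$$|E(x,t)|+|t||\partial_tE(x,t)|\lesssim|t|\big(|t|^{1/(2s)}+|x|\big)^{-n-2s}.$$

**Proof.** For $K$, write $K(x)=c_{n,s}(x\cdot x)^{-(n+2s)/2}$. By subordination there is a probability measure $\nu$ on $(0,\infty)$ with
$$E(x,1)=\int(4\pi r)^{-n/2}e^{-x\cdot x/(4r)}\,d\nu(r).$$
This is holomorphic where $\operatorname{Re}(x\cdot x)>|x|^2/4$, and there
$$|E(x,1)|\le E(\tfrac12|x|e_1,1)\lesssim(1+|x|)^{-n-2s},$$
the last bound being classical [BG60]. The formula $E(x,t)=t^{-n/(2s)}E(t^{-1/(2s)}x,1)$ gives the extension in $t$ and the bound for $E$. Cauchy's estimate in a smaller sector gives the bound for $\partial_tE$. ∎

We now allow complex $(\mu,w)$. Call them *admissible* if $\|w\|<\varepsilon_0$ and $|\mu|<\rho(\delta)$. Here $\varepsilon_0$ is independent of $\delta$, and $\varepsilon_0$ and $\rho(\delta)$ are so small that $DX$ and $\theta'$ are uniformly close to the identity. Then, for $y\ne z$, the segment from $y-z$ to $X(y)-X(z)$ lies in $\mathcal C$, and its points have modulus comparable to $|y-z|$. Likewise, for $t>\sigma$, the number $\theta(t)-\theta(\sigma)$ lies in the sector and has modulus comparable to $t-\sigma$.

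**3.2 Remark.** The function $f$ is analytic near every point $x_1$ near which $\varphi$ is analytic. Indeed, let $\psi$ be a cutoff function supported near $x_1$ and equal to one in a smaller neighbourhood. Then
$$f(x_1+\xi)=\int\big(\varphi(z+\psi(z)\xi)-\varphi(x_1+\xi)\big)K\big(x_1-z+(1-\psi(z))\xi\big)\big(1+\xi\cdot\nabla\psi(z)\big)\,dz,$$
and the right-hand side is holomorphic for small $\xi\in\mathbb C^n$.

### 3.2. Estimates Against the Initial Value and the Inhomogeneity

**3.3 Proposition.** *Let $(\mu,w)$ be admissible and let $G$ be bounded and measurable. For all $y$ and all $t'<t$ in $I$,*
$$|S_0(y,t)-S_0(y,t')|\lesssim\delta^\gamma(t-t')^\beta,$$
$$|S_1[G](y,t)-S_1[G](y,t')|\lesssim\delta^\gamma(t-t')^\beta\|G\|_\infty.$$

**Proof.** The integrand of $S_0$ vanishes if both $y$ and $z$ lie in $U$. Otherwise $X(y)-z$ equals $y-z$ or $X(y)-X(z)$, so Lemma 3.1 applies. It shows that $S_0(y,t)\to W(y,t_1)$ as $t\to t_1$, and that
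$$|\partial_tS_0(y,t)|\lesssim\int\min\{1,|y-z|\}\,|y-z|^{-n-2s}\,dz\lesssim1.$$
The first estimate follows because $h:=t-t'\le2\delta$.

By Lemma 3.1, the integral in $z$ of the modulus of the kernel of $S_1$ is $O(1)$. For its $t$-derivative, the corresponding integral is $O((t-\sigma)^{-1})$. The difference in the second estimate is therefore at most $C\|G\|_\infty$ times
$$h+\int_{t_1}^{t'}\log\frac{t-\sigma}{t'-\sigma}\,d\sigma\lesssim h\Big(1+\log\frac{2\delta}h\Big)\lesssim\delta^{1-\beta}h^\beta.\qquad∎$$

## 4. Non-Linear Estimates

**4.1 Lemma.** *For admissible $(\mu,w)$, the functions $\tilde A$ and $\tilde B$ are uniformly bounded. If in addition $\mu=0$, then for $y\in U$*
$$|\tilde A(y)-A(y)|+|\tilde B(y,\tau(y))-B(y,\tau(y))|\lesssim\delta^\gamma.$$

**Proof.** Let $t\in I$ with $t\le\tau(y)$, and write $r=|y-z|$. Then $d(z,t)\lesssim\min\{\delta,r\}$, so that
$$|Z(z,t)|\lesssim\min\{\delta,r\}^\beta,\qquad\int_{t_1}^t|Z(z,\sigma)|\,d\sigma\lesssim\min\{\delta,r\}^{1+\beta}.$$
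The terms containing $Z$ thus contribute $O(\delta^{\beta-2s})$ to $\tilde A$ and $\tilde B$. By (2.1) and $W\ge0$, the other terms in $W+Z$ and $\tilde v$ are bounded by $C\min\{1,r\}$ and $C\min\{1,r^2\}$, respectively. This proves the first statement.

Now let $\mu=0$. Then $J=1$ outside $U$, and $|X-\mathrm{id}|\lesssim\delta$ by (2.6). For $k=0,1$ it follows that
$$\big|D^kK(X(y)-X(z))J(z)-D^kK(y-z)\big|\lesssim r^{-n-2s-k}\,m,\qquad m:=\mathbf 1_U(z)+\min\{1,\delta/r\}.$$
For $z\in U$ we have $(t-\tau(z))_+\le2\delta$. Hence (2.1) gives
$$W(z,t)\,m\lesssim\min\{\delta,r\},\qquad v(z,t)\,m\lesssim r\min\{\delta,r\}.$$
The change of the kernel therefore contributes at most
$$C\int_0^\infty\min\{\delta,r\}\,r^{-1-2s}\,dr\lesssim\delta^{1-2s}\le\delta^\gamma.\qquad∎$$

**4.2 Proposition.** *Near $(0,0)$, $T$ is a smooth map from $\mathbb R^{n+1}\times\mathcal X$ to $\mathcal Y$. It is analytic if $\varphi$ is analytic near $\overline U$. Moreover,*
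$$\|D_wT(0,0)\|\lesssim\delta^\gamma.$$

**Proof.** By dominated convergence, the values of $\tilde A$, $\tilde B$ and $T_2$ at any fixed point are holomorphic functions of admissible $(\mu,w)$. By Lemma 4.1, Proposition 3.3 and the Lipschitz continuity of $W$, the maps $\tilde A$ and $\tilde B$ are bounded in the supremum norm, and
$$\sup d^{-\beta}|T_2|\lesssim\delta^\gamma.$$
A bounded map into a space with a weighted supremum norm is holomorphic if all its point evaluations are. So these three maps are holomorphic.

We apply Cauchy's estimate on the ball $\|w\|<\varepsilon_0$, whose radius does not depend on $\delta$. Together with Lemma 4.1, it shows that the $w$-derivatives of $T_2$, $\tilde A$ and $\tilde B(\cdot,\tau(\cdot))$ at $(0,0)$ have norm $O(\delta^\gamma)$.

The map $X$ depends affinely on $(\mu,w)$. Hence $(\mu,w)\mapsto\nabla f\circ X$ is smooth for real arguments, with values in the bounded functions on $U$. In the analytic case it is analytic by Remark 3.2. By (2.6), its $w$-derivative has norm $O(\delta)$, and so does that of $w\mapsto\eta$ in the supremum norm.

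Finally, $T_1$ is a rational expression in $\mu$, $\eta$, $\nabla f\circ X$, $\tilde A$ and $\tilde B(\cdot,\tau(\cdot))$. At $(0,0)$ its denominators are $B\gtrsim1$ and $N\cdot\nabla\tau\ge1$. The chain rule completes the proof. ∎

The isometry $\Lambda$ is not onto, so the implicit function theorem does not apply directly. Since a solution is already known, the following variant is enough.

**4.3 Lemma.** *Let $\Lambda:\mathcal X\to\mathcal Y$ be a linear isometry of Banach spaces. Let $T$ be smooth (analytic) near $(0,0)$, with $\|D_wT(0,0)\|<\frac12$. If $\Lambda w_\mu=T(\mu,w_\mu)$ and $w_\mu\to w_0=0$ as $\mu\to0$, then $\mu\mapsto w_\mu$ is smooth (analytic) near $0$.*

**Proof.** Near $(0,0)$ we have $\|D_wT\|\le\frac12$. Hence $\mu\mapsto w_\mu$ is Lipschitz, and
$$M(\mu)=\Lambda-D_wT(\mu,w_\mu)\quad\text{satisfies}\quad\|M(\mu)h\|\ge\tfrac12\|h\|.$$
For a unit vector $e$, Taylor's formula gives
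$$M(\mu)\frac{w_{\mu+\lambda e}-w_\mu}{\lambda}\to D_\mu T(\mu,w_\mu)e\qquad(\lambda\to0).$$
By the lower bound, the difference quotients converge, and $M\,\partial_ew=D_\mu T\,e$. The same argument shows that a solution $h$ of $Mh=F$ is of class $C^k$ whenever $M$ and $F$ are. By induction, $w_\mu$ is smooth.

In the analytic case, expand $T(\mu+\lambda e,w_\mu+h)=\sum\lambda^iT_{ij}(h,\dots,h)$, where $\|T_{ij}\|\le CR^{-i-j}$ uniformly in $e$ and in small $\mu$. Let $h_k$ be the Taylor coefficients of $\lambda\mapsto w_{\mu+\lambda e}$. Then $M(\mu)h_k$ is the coefficient of $\lambda^k$ in
$$\sum{}'\lambda^iT_{ij}(h,\dots,h),\qquad h=\sum_{1\le l<k}h_l\lambda^l,$$
where the prime excludes $(i,j)=(0,0)$ and $(0,1)$. By induction $\|h_k\|\le\alpha_k$, where $\alpha(\lambda)=\sum_{k\ge1}\alpha_k\lambda^k$ solves the scalar equation
$$\alpha=2C\sum{}'R^{-i-j}\lambda^i\alpha^j.$$
This solution is analytic near $0$. Thus $\|h_k\|\le C_1^k$ uniformly in $\mu$ and $e$, which proves analyticity. ∎

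**Proof of Theorem 2.1.** Choose $\delta$ so small that $\|D_wT(0,0)\|<\frac12$ in Proposition 4.2, and apply Lemmas 2.2 and 4.3. ∎

## 5. Singular Points

Throughout this section, $[a,b]\subset(0,\infty)$ is fixed and $\Sigma$ is the compact set of singular points $x$ with $\tau(x)\in[a,b]$. Constants and neighbourhoods are uniform over $\Sigma$.

### 5.1. Expansions

The part of (2.2) that comes from a neighbourhood of $x$ is quadratic in the oscillation of $\tau$. As a result, the order of vanishing at a singular point is almost doubled in the following expansion.

**5.1 Lemma.** *Let $\kappa\ge1$ be such that $\kappa-2s$ and $2\kappa-2s$ are not integers. Suppose that $x_0\in\Sigma$ and*
$$|\nabla\tau(x)|\lesssim|x-x_0|^{\kappa-1}\quad\text{near }x_0.\tag{$H_\kappa$}$$
*Then there is a polynomial $P$ of degree less than $2\kappa-2s$, with bounded coefficients, such that near $x_0$*
$$|\tau(x)-P(x)|+|x-x_0|\,|\nabla\tau(x)-\nabla P(x)|\lesssim|x-x_0|^{2\kappa-2s}.$$

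**Proof.** Let $x_0=0$, $t_0=\tau(0)$, $\rho=|x|$ and $h=\tau(x)-t_0=O(\rho^\kappa)$. We split the integrals in (2.2), $A$ and $B$ at $|z|=2\rho$.

For $|z|\le2\rho$ we have $|\tau(x)-\tau(z)|\lesssim\rho^{\kappa-1}|x-z|$. By (2.1), this region contributes $O(\rho^{2\kappa-2s})$, $O(\rho^{2\kappa-1-2s})$ and $O(\rho^{\kappa-2s})$ to the three integrals.

For $|z|>2\rho$ we use (R1) to write
$$v(z,\tau(x))=v(z,t_0)+hW(z,t_0)+O(h^2),\qquad W(z,\tau(x))=W(z,t_0)+O(h).$$
The error terms contribute the same amounts as the inner region. By (2.1),
$$v(z,t_0)\lesssim\min\{1,|z|^{2\kappa}\},\qquad W(z,t_0)\lesssim\min\{1,|z|^\kappa\}.$$

Suppose now that $|F(z)|\lesssim\min\{1,|z|^m\}$. Let $k$ be $K$ or one of its first derivatives, homogeneous of degree $-n-l$, where $m-l\notin\mathbb Z$. Then
$$\int_{|z|>2\rho}F(z)k(x-z)\,dz=\text{polynomial in }x+O(\rho^{m-l}).$$
To see this, replace $k(x-z)$ by the terms of degree less than $m-l$ in its Taylor expansion in $x$, and extend the integrals of these terms to all $z$. Each step costs $O(\rho^{m-l})$.

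Expanding also $f$, we obtain polynomials $P_1,P_2$ and vector polynomials $P_3,P_4$ with
$$\begin{aligned}
0&=P_1+hP_2+O(\rho^{2\kappa-2s}),\\
B(x,\tau(x))&=P_2+O(\rho^{\kappa-2s}),\\
\nabla f+A&=P_3+hP_4+O(\rho^{2\kappa-1-2s}).
\end{aligned}$$
Since $P_2(0)=B(0,t_0)\gtrsim1$, the first line gives $\tau=P+O(\rho^{2\kappa-2s})$ with $\deg P<2\kappa-2s$. By (2.3) and $(H_\kappa)$, the other two lines then give $\nabla\tau=Q+O(\rho^{2\kappa-1-2s})$ for a vector polynomial $Q$ with $\deg Q<2\kappa-1-2s$.

Finally, $P(x)-P(y)-\int_{[y,x]}Q$ is a polynomial in $(x,y)$ of degree less than $2\kappa-2s$, and it is $O((|x|+|y|)^{2\kappa-2s})$. It therefore vanishes, and $Q=\nabla P$. ∎

Condition $(H_1)$ always holds. Since $\nabla P(x_0)=0$, the lemma improves $(H_\kappa)$ to $(H_{\kappa'})$ with $\kappa'=\min\{2,2\kappa-2s\}$, and $2\kappa-2s\ge\kappa+1-2s$. Lowering $\kappa$ slightly to avoid the excluded values, we reach $(H_2)$ in finitely many steps. The lemma with $\kappa=2$ now provides, at every $x_0\in\Sigma$, a bounded Hessian $H=H(x_0)$ such that
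$$|\nabla\tau(x)-H(x-x_0)|\lesssim|x-x_0|^2\quad\text{near }x_0.\tag{5.1}$$

### 5.2. The Dimension of the Singular Times

We use the quantitative Sard theorem of Yomdin [Yo83] in the following form. Let $P$ be a polynomial of degree at most $D$, let $B_\rho\subset\mathbb R^n$ be a ball of radius $\rho$, and let $\lambda>0$. Then $P(\{x\in B_\rho:|\nabla P(x)|\le\lambda\})$ can be covered by $C(n,D)$ intervals of length $\lambda\rho$.

**Proof of Theorem 1.2(a).** For integers $k\ge2$, let $\Sigma^k$ be the set of points of $\Sigma$ at which $(H_k)$ holds, so that $\Sigma^2=\Sigma$. Let $P_x$ be the polynomial of Lemma 5.1 at $x\in\Sigma^k$, with $\kappa=k$. Since $2k-1-2s>k$, we have $x\in\Sigma^{k+1}$ if and only if $D^kP_x(x)=0$. By induction, the constants in $(H_k)$ are uniform on $\Sigma^k$.

Let $x\in\Sigma^k$. On $\Sigma\cap B_\rho(x)$ we have
$$|\nabla P_x|\lesssim\rho^{2k-1-2s},\qquad|\tau-P_x|\lesssim\rho^{2k-2s}.$$
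By Yomdin's theorem, $\tau(\Sigma\cap B_\rho(x))$ is covered by a bounded number of intervals of length $\rho^{2k-2s}$. Consequently, if $F\subset\Sigma^k$ can be covered by $O(\rho^{-m})$ balls of radius $\rho$ for all small $\rho$, then
$$\dim\tau(F)\le\frac m{2k-2s}.\tag{5.2}$$
Taking $m=n$ and letting $k\to\infty$, we see that $\tau(\bigcap_k\Sigma^k)$ has dimension zero.

Next let $x,y\in\Sigma^k$ with $\rho=|x-y|$ small. Then $|P_x-P_y|\lesssim\rho^{2k-2s}$ on $B_\rho(x)$. Since $D^{k-1}P_y(y)=0$, it follows that $|D^{k-1}P_x(y)|\lesssim\rho^{k+1-2s}\le\rho^2$. Since also $D^{k-1}P_x(x)=0$, Taylor's formula gives
$$|D^kP_x(x)(y-x)|\lesssim|y-x|^2.$$
For each $x\in\Sigma^k\setminus\Sigma^{k+1}$ there is thus a vector $\nu(x)\neq0$ with $|\nu(x)\cdot(y-x)|\lesssim|y-x|^2$ for all nearby $y\in\Sigma^k$.

Sort these points by the approximate direction of $\nu$ and by a lower bound for $|\nu|$, and cut the resulting sets into pieces of small diameter. This covers $\Sigma^k\setminus\Sigma^{k+1}$ by countably many bounded Lipschitz graphs of dimension $n-1$. Now (5.2) applies with $m=n-1$, and the largest bound occurs for $k=2$. Since $[a,b]$ is arbitrary, the proof is complete. ∎

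### 5.3. Generic Obstacles

For $j\in\mathbb N$, let $\mathcal P_j\subset\mathcal P(O)$ be the set of obstacles with the following two properties.

- The Lipschitz constant of $\tau_*$, the constants in (2.1) and (5.1), and the norms of the Hessians on $\Sigma$ are at most $j$.
- The lower bound for $B$, the radius in (5.1), and the distance from $\Sigma$ to $\partial O$ are at least $1/j$.

Every obstacle in $\mathcal P(O)$ belongs to some $\mathcal P_j$. From now on, constants depend on $j$ but not on the obstacle. Primes refer to a second obstacle.

**5.2 Lemma.** *Let $\varphi,\varphi'\in\mathcal P_j$, let $x\in\Sigma$ and $x'\in\Sigma'$, and let $H$ be the Hessian of $\tau$ at $x$. Put*
$$h=x'-x,\qquad\varepsilon=\|\varphi-\varphi'\|_\infty+\|f-f'\|_\infty.$$
*If $|h|$ and $\varepsilon$ are smaller than a constant depending on $j$, then*
$$|\nabla(f-f')(x')|\lesssim\varepsilon+|Hh|+|h|^2.$$

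**Proof.** We may assume $\varepsilon>0$. We first show that, for all $z$ and all $t\in[a/2,2b]$,
$$|v-v'|(z,t)\lesssim\varepsilon\big(t-\min\{\tau_*(z),\tau'_*(z)\}\big)_+.\tag{5.3}$$
By symmetry it suffices to bound $v-v'$ from above. By (R4) we have $|v-v'|\le2\varepsilon$. So we may assume $a/3\le\tau(z)<t<\tau(z)+r_0$, for a small constant $r_0\le a/12$.

Write $\ell=\sigma-\tau(z)$. For $|\ell|\le r_0$ consider the barrier
$$\Psi(y,\sigma)=\min\big\{r_0,\ \max\{\ell+2j|y-z|,\,-\ell\}\big\}\ge0.$$
We choose $r_0$ so that $|L\Psi|\le Cr_0^{1-2s}\le\frac12$. The set $\{\Psi<r_0\}$ is bounded and contained in $\{|\ell|<r_0\}$. At those of its points where $v>0$ we have $-\ell<j|y-z|$, and hence $\partial_\sigma\Psi=1$.

Let $M=3+2/r_0$. The function $v-v'-M\varepsilon\Psi$ is non-positive where $v=0$ or $\Psi=r_0$. If it had a positive maximum, then at the maximum point
$$0\le(\partial_\sigma+L)(v-v'-M\varepsilon\Psi)\le\varepsilon-\tfrac12M\varepsilon<0,$$
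because $v_t+Lv=f$ there and $v'_t+Lv'\ge f'$. Hence $v-v'\le M\varepsilon\Psi$, and $y=z$ gives (5.3).

Next let $t'=\tau'(x')$, $t''=\tau(x')$ and $\sigma=\min\{t',t''\}$. The point $(x',\sigma)$ lies in both contact sets, so (5.3) gives
$$|p-p'|(x',\sigma)\le\varepsilon+\int|v-v'|(z,\sigma)K(x'-z)\,dz\lesssim\varepsilon.$$
One of $p(x',\sigma)$ and $p'(x',\sigma)$ vanishes. The other is at most $-|t'-t''|/j$, because $p_t=B$ and $p'_t=B'$ on the respective contact sets. Thus $|t'-t''|\lesssim\varepsilon$.

Now write $\xi=z-x'$ and $r=|h|+\sqrt\varepsilon$. By (5.1),
$$|\tau_*(z)-t''|\lesssim|\xi|(|\xi|+|h|),\qquad|\tau'_*(z)-t'|\lesssim|\xi|^2.$$
Together with (2.1) and (5.3), this gives
$$|v(z,t'')-v'(z,t')|\lesssim\begin{cases}r^2|\xi|^2,&|\xi|\le r,\\ \varepsilon\min\{1,|\xi|^2\},&|\xi|>r.\end{cases}$$
Integration against $|\nabla K(\xi)|$ yields $|A(x')-A'(x')|\lesssim\varepsilon+|h|^2$. On the other hand, by (2.3) and (5.1),
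$$(\nabla f'+A')(x')=0,\qquad|(\nabla f+A)(x')|\lesssim|\nabla\tau(x')|\lesssim|Hh|+|h|^2.$$
Subtracting proves the lemma. ∎

**Proof of Theorem 1.2(b).** Choose $\zeta\in C_c^\infty(B_1;\mathbb R^n)$ such that $D(L\zeta)(0)$ is invertible. For example, one may take the gradient of a non-zero radial function with non-negative Fourier transform. Then $D(L\zeta)$ is uniformly invertible on some ball $\overline B_{r_1}$.

Fix $j$ and a point $x_1\in O$ at distance at least $1/j$ from $\partial O$. Let $Q=\overline B_{r_1\rho}(x_1)$, where the small number $\rho=\rho(j)$ is chosen below. Consider the triples $(\varphi,x,H)$ with $\varphi\in\mathcal P_j$, $x\in\Sigma\cap Q$, $H=H(x)$ and $\det H=0$. Let $\mathcal D$ be the closure of this set in $\mathcal P(O)\times Q\times\mathbb R^{n\times n}$.

The inequality of Lemma 5.2 and the conditions $\det H=0$ and $|H|\le j$ pass to $\mathcal D$. Since $x$ and $H$ range over compact sets, the projection $\mathcal D_0$ of $\mathcal D$ to $\mathcal P(O)$ is closed. We claim that it has empty interior.

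Given $\varphi\in\mathcal P(O)$ and small $\lambda\in\mathbb R^n$, let
$$\varphi_\lambda=\varphi+\rho^{1+2s}\,\lambda\cdot\zeta\Big(\frac{\cdot-x_1}\rho\Big)\in\mathcal P(O).$$
For the pair $\varphi_\lambda,\varphi_{\lambda'}$, scaling gives
$$\varepsilon\lesssim\rho|\lambda-\lambda'|,\qquad|\nabla(f_\lambda-f_{\lambda'})|\gtrsim|\lambda-\lambda'|\ \text{ on }Q,$$
with constants independent of $\rho$. We fix $\rho$ so small that Lemma 5.2 applies and its term $\varepsilon$ can be absorbed. If $(\varphi_\lambda,x,H)$ and $(\varphi_{\lambda'},x',H')$ belong to $\mathcal D$, then
$$|\lambda-\lambda'|\lesssim|H(x'-x)|+|x'-x|^2.$$

Restrict $\lambda$ to a small closed ball about $0$. The last inequality shows that $\lambda$ is a Lipschitz function of $x$ on the compact set $F\subset Q$ of points that occur in such triples. Extend it to a Lipschitz map on $\mathbb R^n$. At every density point of $F$ where this map is differentiable, its differential vanishes on $\ker H\ne\{0\}$. By the area formula, $\lambda(F)$ is a null set. Hence $\varphi_\lambda\notin\mathcal D_0$ for arbitrarily small $\lambda$, which proves the claim.

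For each $j$, finitely many balls $Q$ cover the possible singular points. Take the union of the sets $\mathcal D_0$ over these balls, over $j$, and over $[a,b]=[1/i,i]$ with $i\in\mathbb N$. This union is meagre, and outside it every singular point has an invertible Hessian. By (5.1) such points are isolated, so each compact set $\Sigma$ is finite. ∎
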